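\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Cerny}{\v{C}ern\'y}

\title{A Linear Bound on the Triple Rendezvous Time\\ for Synchronizing Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{triple rendezvous time} of an automaton is the length of a shortest word that sends three distinct states to the same state. Gonze and Jungers proposed it as a first step towards \Cerny's conjecture. For synchronizing automata with $n$ states, they gave a linear lower bound and a quadratic upper bound on its largest value, and asked for the gap to be narrowed.

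We determine the order of growth: every synchronizing automaton with $n\ge 3$ states has triple rendezvous time at most $\lfloor 5n/2\rfloor+1$, whatever its alphabet. This proves the first nontrivial case of the conjecture that some $l$ states can always be merged by a word of length $O(ln)$. The bound holds more generally for every automaton having a word of rank less than $n/2$, and the constant $1/2$ in this hypothesis cannot be increased. The proof builds optimal strategies for both players of the game that defines the synchronizing probability function, by extending a partial solution along the cycles of the letters.
\end{abstract}

\section{Synchronizing Automata and Rendezvous Times}

An automaton is synchronizing if some input sequence brings it to a known state, wherever it started. Such sequences are used to regain control of a system whose state cannot be observed, and they appear in coding, testing and robotics (see the survey \cite{Volkov}). The main open question about them is how long they need to be.

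\begin{definition}
An \emph{automaton} consists of a set $Q$ of $n$ \emph{states} and a finite set $\Sigma$ of \emph{letters}, each of which is a map from $Q$ to $Q$. A \emph{word} is a finite sequence of letters, applied from left to right. We write $pw$ for the image of the state $p$ under the word $w$, and $|w|$ for the length of $w$. The \emph{rank} of $w$ is $|Qw|$. The word $w$ \emph{merges} a set $F\subseteq Q$ if $|Fw|\le 1$. The automaton is \emph{synchronizing} if some word merges $Q$.
\end{definition}

\begin{conjecture}[\Cerny's conjecture, see \cite{Cerny,Volkov}]\label{conj:cerny}
In a synchronizing automaton with $n$ states, some word of length at most $(n-1)^2$ merges $Q$.
\end{conjecture}

The published upper bounds are cubic. Pin and Frankl \cite{Pin,Frankl} obtained $(n^3-n)/6$, and the leading coefficient was later lowered by Szyku{\l}a \cite{Szykula18} and Shitov \cite{Shitov}. This led Gonze and Jungers \cite{GJ} to ask how quickly a given number of states can be merged, when the states themselves may be chosen freely.

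\begin{definition}
The \emph{rendezvous time} $T_l$ of an automaton is the least length of a word that merges some set of $l$ states, with $T_l=\infty$ if there is no such word. The number $T_3$ is the \emph{triple rendezvous time}.
\end{definition}

\begin{example}\label{ex:cerny}
Let $Q=\{1,2,3,4\}$. The letter $a$ sends $4$ to $1$ and fixes the other states, and the letter $b$ is the cycle $1\to2\to3\to4\to1$. This is \Cerny's automaton with four states. The letter $a$ merges $\{1,4\}$, the word $abbba$ merges $\{1,2,4\}$, and $abbbabbba$ merges $Q$.
\end{example}

A synchronizing automaton has $T_2=1$, while Conjecture~\ref{conj:cerny} says that $T_n\le (n-1)^2$. The first nontrivial case is therefore $l=3$. Jungers \cite{Jungers} conjectured that $T_3\le n+2$. Gonze and Jungers \cite{GJ} refuted this with automata for which $T_3=n+3$, and they proved that $T_3\le \frac{\sqrt5-1}{8}n^2+O(n)$. Behague and Johnson \cite{BJ} gave a combinatorial proof of a slightly weaker quadratic bound and extended it to $l=4$ and $l=5$. Recently, Zhang \cite{Zhang} raised the lower bound to $\lfloor 4n/3\rfloor$. The expected behaviour is the following.

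\begin{conjecture}[{\cite{Szykula26}, after \cite[Conjecture 20]{BJ}}]\label{conj:linear}
Synchronizing automata with $n$ states satisfy $T_l=O(ln)$ for $2\le l\le n$.
\end{conjecture}

Already for $l=3$, this is recorded as open in \cite{Szykula26,Zhang}. We prove that case.

\begin{theorem}\label{thm:main}
If an automaton with $n$ states has a word of rank less than $n/2$, then
\[
T_3\le \left\lfloor \frac{5n}{2}\right\rfloor+1 .
\]
In particular, this bound holds for every synchronizing automaton with $n\ge3$ states.
\end{theorem}

Section~2 recalls the synchronizing probability function and proves the one fact about it that we need. Section~3 contains the proof of Theorem~\ref{thm:main}. Section~4 discusses how far the theorem is from optimal and derives a bound on $T_4$.

\section{The Synchronizing Probability Function and Its Stagnation}

For a row vector $x\in\mathbb R^Q$ and a set $F\subseteq Q$, we write $x(F)=\sum_{p\in F}x_p$. A word $w$ acts linearly on row vectors by $(xw)_q=\sum_{p:\,pw=q}x_p$. Thus
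\[
(xw)(F)=x(Fw^{-1}),\qquad\text{where } Fw^{-1}=\{p\in Q: pw\in F\}.
\]
In particular, $(xw)(Q)=x(Q)$. Let $\mathcal A(t)$ be the family of all sets of states that are merged by some word of length at most $t$.

\begin{definition}[Jungers \cite{Jungers}]
The \emph{synchronizing probability function} of the automaton is
\[
k(t)=\min_{x\ge0,\ x(Q)=1}\ \ \max_{F\in\mathcal A(t)} x(F).
\]
\end{definition}

This is the value of a game in which one player hides in a state and the other names a set in $\mathcal A(t)$, hoping that it contains that state. Up to scaling, a strategy of the first player is a weighting of the states, and a strategy of the second is a fractional covering of $Q$ by sets of $\mathcal A(t)$.

Jungers \cite{Jungers} showed that in a synchronizing automaton, $k(t)$ cannot stay constant for long before it reaches $1$. The next lemma is a form of his result. Its proof combines complementary slackness with the classical argument on ascending chains of subspaces (see for instance \cite{Kari}).

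\begin{lemma}\label{lem:stagnation}
Let $x\ge 0$ be a row vector, let $F_1,\dots,F_s\in\mathcal A(t)$, and let $\lambda_1,\dots,\lambda_s>0$. Suppose that
\begin{enumerate}
\item[(a)] $\sum_{i:\,p\in F_i}\lambda_i=1$ for every state $p$;
\item[(b)] $x$ belongs to the affine space $L=\{y\in\mathbb R^Q: y(F_i)=1\text{ for all }i\}$;
\item[(c)] $x(F)\le 1$ for every $F\in\mathcal A(t+\dim L+1)$.
\end{enumerate}
Then every word has rank at least $x(Q)$.
\end{lemma}

\begin{proof}
Let $\delta=\dim L$, and let $w$ be a word of length at most $\delta+1$. Each set $F_iw^{-1}$ belongs to $\mathcal A(t+\delta+1)$, so (c) gives $(xw)(F_i)\le1$. By (a) and (b),
\[
\sum_i\lambda_i\,(xw)(F_i)=(xw)(Q)=x(Q)=\sum_i\lambda_i\,x(F_i)=\sum_i\lambda_i .
\]
As the $\lambda_i$ are positive, $(xw)(F_i)=1$ for every $i$. That is, $xw\in L$.

Let $V_j$ be the affine hull of $\{xw:|w|\le j\}$. We have just shown that
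\[
V_0\subseteq V_1\subseteq\dots\subseteq V_{\delta+1}\subseteq L .
\]
Since $L$ has dimension $\delta$, we have $V_j=V_{j+1}$ for some $j\le\delta$. Every letter then maps $V_j$ into itself. Hence $xw\in L$ for \emph{all} words $w$.

The vector $xw$ is nonnegative, and every state lies in some $F_i$. So all entries of $xw$ are at most $1$. They vanish outside $Qw$ and their sum is $x(Q)$, which gives $|Qw|\ge x(Q)$.
\end{proof}

For $t<T_3$, the sets in $\mathcal A(t)$ have at most two elements. Computing $k(t)$ is then a fractional vertex cover problem in a graph, as observed in \cite{BJ}. Gonze and Jungers \cite{GJ} showed that in this range $k(t)$ takes at most $n$ values, each for $O(n)$ steps, which gives a quadratic bound on $T_3$. We will not follow these values one at a time. Instead we show that if $T_3$ is large, then $k(t)$ has already stopped increasing at $t=n$.

\section{A Linear Bound on the Triple Rendezvous Time}

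Throughout this section we set $\tau=\lfloor 5n/2\rfloor+1$, and we make the following assumption:
\begin{equation}\label{eq:notriple}
\text{no word of length at most $\tau$ merges three states.}
\end{equation}
Our goal is to deduce that every word has rank at least $n/2$. The automaton is not assumed to be synchronizing or strongly connected.

For distinct states $p$ and $q$, let $d(p,q)$ be the least length of a word merging $\{p,q\}$, with $d(p,q)=\infty$ if there is none. Whenever we write $d(p,q)$, it is understood that $p\ne q$.

The strategy is as follows. We look for a vector and a covering as in Lemma~\ref{lem:stagnation}, and we first construct them on a part of $Q$ only. Such a partial solution is called a crown. The transient states of each letter provide a crown, and any crown containing it can be extended along the remaining cycles of that letter. An extension makes the covering valid from a later time on, and the vector valid up to an earlier time. The key point is that each of these two losses is at most the number of states added, so that the total loss is linear.

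\begin{definition}\label{def:crown}
A \emph{crown} is a pair $(H,Z)$ of subsets of $Q$, not necessarily disjoint, with the following two properties.
\begin{enumerate}
\item[(C1)] If $h\in H$ and $d(h,q)\le \tau-|H|$, then $q\in Z$.
\item[(C2)] There is an injection $m:Z\to H$ such that $m(z)\neq z$ and $d(z,m(z))\le |Z|$ for every $z\in Z$.
\end{enumerate}
We call $m$ a \emph{matching} of the crown. A crown $(H,Z)$ \emph{contains} a crown $(H',Z')$ if $H'\subseteq H$ and $Z'\subseteq Z$.
\end{definition}

The name is borrowed from the crown decompositions used for vertex cover \cite{CFJ}, which are closely related to the Nemhauser--Trotter theorem \cite{NT}. Here (C1) and (C2) refer to two different graphs, and the two sets may overlap. Since $\tau-|H|\ge n$, every crown satisfies
\begin{equation}\label{eq:near}
h\in H \text{ and } d(h,q)\le n\quad\Longrightarrow\quad q\in Z .
\end{equation}

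\begin{lemma}\label{lem:union}
If $(H,Z)$ and $(H',Z')$ are crowns, then so is $(H\cup H',Z\cup Z')$.
\end{lemma}

\begin{proof}
Property (C1) is inherited, because $\tau-|H\cup H'|$ is at most $\tau-|H|$ and at most $\tau-|H'|$.

For (C2), let $m$ and $m'$ be matchings of the two crowns. Use $m$ on $Z$ and $m'$ on $Z'\setminus Z$. If $z\in Z'\setminus Z$, then $d(z,m'(z))\le n$ and $z\notin Z$, so \eqref{eq:near} shows that $m'(z)\notin H$. The combined map is therefore injective, and all its pairs satisfy $d\le|Z\cup Z'|$.
\end{proof}

We now fix some notation for the action of a single letter $a$. A state $p$ is \emph{cyclic} if $pa^j=p$ for some $j\ge1$, and \emph{transient} otherwise. The cyclic states form disjoint cycles. We call a cycle \emph{fed} if $a$ sends some transient state into it, and \emph{free} otherwise. This partitions $Q$ into three sets:
\begin{itemize}
\item $Z_a$, the set of transient states;
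\item $H_a$, the union of the fed cycles;
\item $P_a$, the union of the free cycles.
\end{itemize}
The letter $a$ permutes $P_a$, and it sends no state from outside $P_a$ into $P_a$. For $p\in P_a$, we write $pa^{-j}$ for the unique state that $a^j$ sends to $p$.

\begin{lemma}\label{lem:tails}
For every letter $a$, the pair $(H_a,Z_a)$ is a crown.
\end{lemma}

\begin{proof}
We start with (C1). It rests on an observation also used in \cite{GJ,BJ}: once two states have been merged, their image cannot be merged quickly with any other occupied state.

Let $h\in H_a$. Choose a transient state $z$ such that $za$ lies on the cycle of $h$, and let $p$ be the state of that cycle with $pa=za$. The cycle has length at most $|H_a|$, so $za^j=pa^j=h$ for some $j$ with $1\le j\le|H_a|$.

Suppose that a word $v$ of length at most $\tau-|H_a|$ merges $h$ with a cyclic state $q\ne h$. Since $q$ is cyclic, there is a state $q'$ with $q'a^j=q$. The states $z,p,q'$ are distinct, and they are merged by $a^jv$, which has length at most $\tau$. This contradicts \eqref{eq:notriple}. Hence every $q$ with $d(h,q)\le\tau-|H_a|$ is transient.

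For (C2), let $r=|Z_a|$. For $z\in Z_a$, the state $za^r$ lies on a fed cycle. Let $m(z)$ be the state of that cycle with $m(z)a^r=za^r$. Then $m(z)\in H_a$ and $d(z,m(z))\le r$. If two distinct transient states $z,z'$ had $m(z)=m(z')$, then $a^r$ would merge the three states $z,z',m(z)$, again contradicting \eqref{eq:notriple}. So $m$ is injective.
\end{proof}

To extend a crown along the free cycles of $a$, we need to know that its matching does not lead out of these cycles.

\begin{lemma}\label{lem:inside}
Let $(H,Z)$ be a crown with matching $m$, and let $a$ be a letter. Then $m(Z\cap P_a)\subseteq P_a$.
\end{lemma}

\begin{proof}
By \eqref{eq:near} applied to the crown $(H_a,Z_a)$, every state $q$ with $d(h,q)\le n$ for some $h\in H_a$ lies in $Z_a$. This has two consequences. First, $m(z)\notin H_a$ for $z\in Z\cap P_a$. Second, $m$ maps $Z\cap H_a$ injectively into $H\cap Z_a$.

Let $m_a$ be a matching of $(H_a,Z_a)$. By \eqref{eq:near} applied to $(H,Z)$, it maps $H\cap Z_a$ injectively into $Z\cap H_a$. The two sets $Z\cap H_a$ and $H\cap Z_a$ thus have the same size, and
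\[
m(Z\cap H_a)=H\cap Z_a .
\]
As $m$ is injective, it sends no state of $Z\cap P_a$ into $Z_a$. So for $z\in Z\cap P_a$, the state $m(z)$ is neither in $H_a$ nor in $Z_a$.
\end{proof}

The next lemma is the main step. Property (C1) is transported forwards along a cycle, while (C2) is transported backwards. On a cycle, the two directions reach the same states.

\begin{lemma}\label{lem:cycles}
Let $a$ be a letter and let $(H,Z)$ be a crown containing $(H_a,Z_a)$. Let $H'$ be the union of $H$ and all free cycles of $a$ that meet $H$. Let $Z'$ be the union of $Z$ and all free cycles of $a$ that meet $Z$. Then $(H',Z')$ is a crown.
\end{lemma}

\begin{proof}
\textbf{Property (C1).} Let $h'\in H'$ and $d(h',q)\le\tau-|H'|$. If $h'\in H$, then $q\in Z$ by (C1) for $(H,Z)$. So assume that $h'\notin H$. Then $h'$ lies on a free cycle that meets $H$. Let $j\ge1$ be the least integer such that $h=h'a^{-j}$ belongs to $H$. The states $ha,\dots,ha^j$ are distinct and lie in $H'\setminus H$, so
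\[
j\le |H'|-|H| .
\]
We distinguish three cases.
\begin{itemize}
\item If $q\in Z_a$, then $q\in Z$, since $Z$ contains $Z_a$.
\item The case $q\in H_a$ is impossible. Indeed $d(q,h')\le\tau-|H'|\le\tau-|H_a|$, so Lemma~\ref{lem:tails} would make $h'$ transient.
\item If $q\in P_a$, then $qa^{-j}\neq h$ and
\[
d(h,qa^{-j})\le j+d(h',q)\le \tau-|H| .
\]
Hence $qa^{-j}\in Z$. The free cycle of $q$ meets $Z$, so $q\in Z'$.
\end{itemize}

\textbf{Property (C2).} Let $m$ be a matching of $(H,Z)$. We extend it to $Z'$. A state $z'\in Z'\setminus Z$ lies on a free cycle that meets $Z$. Let $i\ge1$ be the least integer such that $z=z'a^i$ belongs to $Z$. The states $za^{-1},\dots,za^{-i}$ are distinct and lie in $Z'\setminus Z$, so
\[
i\le|Z'|-|Z| .
\]
By Lemma~\ref{lem:inside}, the state $h=m(z)$ belongs to $H\cap P_a$. We define
\[
m(z')=ha^{-i}.
\]
This state lies on the cycle of $h$, hence in $H'$.

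For $1\le j\le i$, the states $ha^{-j}$ and $za^{-j}$ are distinct, and
\begin{equation}\label{eq:pullback}
d(ha^{-j},za^{-j})\le j+d(h,z)\le j+|Z|\le|Z'|\le n .
\end{equation}
The case $j=i$ gives $m(z')\ne z'$ and $d(z',m(z'))\le|Z'|$.

It remains to check that the extended map is injective. For $1\le j\le i$ we have $za^{-j}\notin Z$, so \eqref{eq:near} and \eqref{eq:pullback} give $ha^{-j}\notin H$. In particular $m(z')\notin H$, so the new values of $m$ differ from the old ones. Moreover, $i$ is the least positive integer such that $m(z')a^i\in H$. The state $m(z')$ therefore determines $i$ and $h$. These determine $z$, because $m$ is injective on $Z$, and finally $z'=za^{-i}$.
\end{proof}

\begin{example}
The extension of the matching can be followed on the automaton of Example~\ref{ex:cerny}, although it does not satisfy \eqref{eq:notriple}. We have $Z_a=\{4\}$ and $H_a=\{1\}$, with $m(4)=1$. The letter $b$ has a single cycle, which is free. Going backwards along it gives $m(3)=4$, $m(2)=3$ and $m(1)=2$. These three pairs are merged by $ba$, $bba$ and $bbba$ respectively. Each new state costs one more letter.
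\end{example}

\begin{proposition}\label{prop:cover}
There is a crown $(H,Z)$ with $H\cup Z=Q$.
\end{proposition}

\begin{proof}
The pair $(\emptyset,\emptyset)$ is a crown. By Lemma~\ref{lem:union}, there is a crown $(H,Z)$ that contains all crowns. Let $R=Q\setminus(H\cup Z)$.

Let $a$ be any letter. By Lemma~\ref{lem:tails}, $H$ contains $H_a$ and $Z$ contains $Z_a$, so $R\subseteq P_a$. By Lemma~\ref{lem:cycles} and maximality, every free cycle of $a$ that meets $H\cup Z$ is contained in $H\cup Z$. So $R$ is a union of free cycles of $a$.

It follows that every letter permutes $R$ and maps $Q\setminus R$ into itself. No word can then merge a state of $R$ with another state. Hence $(H\cup R,Z)$ is a crown, with the same matching as $(H,Z)$. By maximality, $R$ is empty.
\end{proof}

It remains to turn this crown into the two strategies required by Lemma~\ref{lem:stagnation}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
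Assume \eqref{eq:notriple}. Let $(H,Z)$ be the crown of Proposition~\ref{prop:cover}, with matching $m$. The three sets
\[
H_0=H\setminus Z,\qquad C=H\cap Z,\qquad Z_0=Z\setminus H
\]
partition $Q$. If $z\in C$, then $z\in H$ and $d(z,m(z))\le n$, so \eqref{eq:near} gives $m(z)\in Z$, and thus $m(z)\in C$. Being injective, $m$ permutes $C$, and it has no fixed point. Consequently $m(Z_0)\subseteq H_0$, and $|Z_0|\le|H_0|$.

\textbf{The covering.} We take the following sets and weights:
\begin{itemize}
\item the pair $\{z,m(z)\}$ with weight $1$, for each $z\in Z_0$;
\item the pair $\{z,m(z)\}$ with weight $1/2$, for each $z\in C$ (a pair may be listed twice);
\item the singleton $\{h\}$ with weight $1$, for each $h\in H_0\setminus m(Z_0)$.
\end{itemize}
By (C2), all these sets belong to $\mathcal A(n)$. Each state receives total weight $1$, which is condition (a) of Lemma~\ref{lem:stagnation} with $t=n$.

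A vector of the corresponding affine space $L$ is determined by one entry for each $z\in Z_0$ and one entry for each cycle of $m$ on $C$. These cycles have length at least $2$, so
\begin{equation}\label{eq:dim}
\dim L\le |Z_0|+\frac{|C|}{2}\le\frac{|Z_0|+|H_0|+|C|}{2}=\frac n2 .
\end{equation}

\textbf{The vector.} Let $x$ be equal to $1$ on $H_0$, to $1/2$ on $C$ and to $0$ on $Z_0$. Then $x\in L$, which is condition (b). In terms of characteristic functions,
\[
2x_p=1+\mathbf 1_H(p)-\mathbf 1_Z(p)\qquad\text{for every state }p .
\]

To check condition (c), let $F\in\mathcal A(n+\dim L+1)$. By \eqref{eq:dim},
\[
n+\dim L+1\le n+\lfloor n/2\rfloor+1=\tau-n\le\tau-|H| .
\]
So $F$ has at most two elements, by \eqref{eq:notriple}. If $|F|\le1$, then clearly $x(F)\le1$. If $F=\{p,q\}$, then $d(p,q)\le\tau-|H|$, and (C1) gives $\mathbf 1_H(p)\le\mathbf 1_Z(q)$ and $\mathbf 1_H(q)\le\mathbf 1_Z(p)$. Therefore
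\[
2x(F)=2+\bigl(\mathbf 1_H(p)-\mathbf 1_Z(q)\bigr)+\bigl(\mathbf 1_H(q)-\mathbf 1_Z(p)\bigr)\le2 .
\]

\textbf{Conclusion.} By Lemma~\ref{lem:stagnation}, every word has rank at least
\[
x(Q)=|H_0|+\frac{|C|}2\ge\frac n2 .
\]
Hence, if some word has rank less than $n/2$, assumption \eqref{eq:notriple} is false and $T_3\le\tau$. A synchronizing automaton has a word of rank $1$, and $1<n/2$ when $n\ge3$.
\end{proof}

\section{On the Tightness of the Bound}

Zhang \cite{Zhang} constructs, for every $n\ge6$, a synchronizing automaton with $n$ states and $T_3=\lfloor4n/3\rfloor$. So Theorem~\ref{thm:main} is optimal up to a factor smaller than two.

\begin{corollary}
For $n\ge6$, the largest triple rendezvous time of a synchronizing automaton with $n$ states lies between $\lfloor 4n/3\rfloor$ and $\lfloor5n/2\rfloor+1$. In particular, it is $\Theta(n)$.
\end{corollary}

We turn to the hypothesis on the rank. A word of rank less than $n/2$ merges three states by the pigeonhole principle, but that word may be very long. Theorem~\ref{thm:main} says that a short one then exists as well. Behague and Johnson \cite{BJ} showed that some hypothesis is needed: there is a constant $c_0>0$ such that, for every sufficiently large $n$, some automaton with $n$ states has $c_0n^2\le T_3<\infty$. Their result also shows that the threshold $n/2$ is the right one.

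\begin{proposition}
Let $0<\varepsilon<1/2$. For every sufficiently large $n$, there is an automaton with $n$ states that has a word of rank at most $(1/2+\varepsilon)n$ and satisfies $c_0\varepsilon^2n^2\le T_3<\infty$.
\end{proposition}

\begin{proof}
Choose $n_0$ between $\varepsilon n$ and $2\varepsilon n$, with the same parity as $n$. Take an automaton with $n_0$ states and $c_0n_0^2\le T_3<\infty$. Add $(n-n_0)/2$ disjoint pairs of new states, and let every letter send both states of each pair to the first one.

A new state can only be merged with the other state of its pair, so $T_3$ is unchanged. Every letter has rank at most $n_0+(n-n_0)/2\le(1/2+\varepsilon)n$.
\end{proof}

Finally, the bound on $T_3$ can be fed into known bounds for larger sets. Let $\operatorname{rdv}(l,n)$ be the maximum of $T_l$ over synchronizing automata with $n$ states. Behague and Johnson \cite{BJ} proved that for $n\ge4$,
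\[
\operatorname{rdv}(4,n)\le\operatorname{rdv}(3,n)+(2-\sqrt3)n^2+2n-1 .
\]
Together with Theorem~\ref{thm:main}, this gives the following.

\begin{corollary}
Every synchronizing automaton with $n\ge4$ states has $T_4\le(2-\sqrt3)n^2+9n/2$.
\end{corollary}

The leading coefficient is about $0.268$, compared with about $0.459$ in \cite{BJ} and $81/242\approx0.335$ in \cite{Su}.

\section{Conclusion}

We have shown that the largest triple rendezvous time of a synchronizing automaton is linear in the number of states. This closes, up to a constant factor, the gap left in \cite{GJ}, and it proves Conjecture~\ref{conj:linear} for $l=3$. The best constant lies between $4/3$ and $5/2$, and we have not determined it.

The result does not improve the bounds for \Cerny's conjecture itself, and it leaves Conjecture~\ref{conj:linear} open for $l\ge4$. The first obstacle is Lemma~\ref{lem:tails}. When three states may be merged, a state on a fed cycle can be merged quickly with a state on a free cycle, so the transient states of a letter no longer yield a crown. A natural next step is to find a weighted notion of crown that handles this case and still extends along cycles at a cost proportional to the number of states added.

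\end{document}
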